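\documentclass[aps,onecolumn,notitlepage,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}

\begin{document}

\title{Exact relations for pair-tunneling noise in the BCS--BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fano factor of a tunnel junction has been proposed as a probe of pair transport in strongly interacting Fermi gases. The existing prediction approximates the many-body state and treats the pair-tunneling coupling as independent of one-body tunneling. Here we remove both restrictions for a weak point contact to an empty reservoir. Atom tunneling renormalizes the pair coupling logarithmically, so that the two mechanisms combine into a single energy scale. For a large potential bias we obtain an asymptotically exact Fano factor in terms of Tan's contact, at any temperature and coupling in the Bardeen--Cooper--Schrieffer (BCS) to Bose--Einstein condensate (BEC) crossover. It yields a noise relation that contains no junction parameter. It also shows that the lowest-order Fano factor rises monotonically from one to two. Without a potential bias, we solve the dilute unitary and molecular regimes. In the latter the Fano factor reaches two even when the Hamiltonian has no pair-tunneling term.
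\end{abstract}

\maketitle

Current fluctuations reveal how many particles cross a junction together~\cite{Blanter}. The doubled shot noise of a normal--superconductor contact is a classic example~\cite{Jehl}. Point contacts between ultracold Fermi gases~\cite{Husmann,Krinner} raise the same question in a system whose pairing strength can be tuned.

Tajima, Oue, Matsuo, and Kato~\cite{Tajima} proposed the Fano factor $F$ as the probe for this system. For emission into an empty reservoir they derived $F=(I_{\rm qp}+2I_{\rm pair})/(I_{\rm qp}+I_{\rm pair})$, where $I_{\rm qp}$ and $I_{\rm pair}$ are the one- and two-body currents. A numerical $T$-matrix calculation in the normal phase then showed $F$ passing from 1 to 2 along the crossover. That calculation has no small parameter in the degenerate unitary gas. Its pair coupling is a separate input, whose estimate depends on the cutoff~\cite{Tajima,TOM}. The interference of one- and two-body tunneling was left open.

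Pair transfer by repeated one-body tunneling has been studied with Gaussian pair fluctuations~\cite{UchinoUeda,Furutani}, with Nambu--Goldstone modes~\cite{UchinoNG}, and in BCS--Leggett theory~\cite{Emission}. Exact relations of another kind follow from Tan's contact~\cite{Tan} and the operator product expansion (OPE)~\cite{BP,BKP,NS}. They govern first-order pair conversion~\cite{WTC} and the back-action noise of a continuous measurement~\cite{UUB}. Pierce, Leyronas, and Chevy~\cite{Pierce} found a logarithm proportional to the contact in the second-order energy of an impurity, and removed it with a three-body coupling. The renormalization below is a tunneling counterpart of theirs.

In this study, we calculate the noise of a point contact through fourth order in one-body tunneling, including direct pair tunneling and the interference between the two. The main result, Eq.~\eqref{main}, makes no approximation to the many-body state and also applies below the superfluid transition. Equations~\eqref{unitary} and \eqref{mol} treat dilute gases under the bias used in Ref.~\cite{Tajima}. The results are asymptotic statements derived with perturbation theory and the OPE. The derivations are in the Supplemental Material.

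We set $\hbar=k_{\rm B}=m=1$ and write $\gE$ for Euler's constant.

\section*{Tunneling current and noise}

Two three-dimensional reservoirs ${\rm L}$ and ${\rm R}$ contain spin-$1/2$ fermions with zero-range interactions and the same scattering length $a$. Reservoir ${\rm L}$ is in equilibrium at temperature $T$, with total density $n$ and Fermi energy $E_{\rm F}$. Reservoir ${\rm R}$ is initially empty, and its potential is lower by $V\ge0$. The large-bias limit of Ref.~\cite{Tajima} is the case $V=0$. The Hamiltonian is
\begin{equation}
H=H_{\rm L}+H_{\rm R}-VN_{\rm R}
+t\sum_\sigma\left(d_\sigma^\dag\psi_\sigma+{\rm h.c.}\right)
+w\left(\phi_{\rm R}^\dag\phi_{\rm L}+{\rm h.c.}\right),
\label{H}
\end{equation}
with real $t$ and $w$. Here
\begin{equation}
\psi_\sigma=\int\frac{d^3k}{(2\pi)^3}\,e^{-k^2/4\Lambda^2}c_{\bm k\sigma{\rm L}}
\end{equation}
removes an atom at the junction, and $d_\sigma$ does the same in ${\rm R}$. The junction size $1/\Lambda$ is much larger than the interaction range and much smaller than all other lengths. This is the point-contact model of Refs.~\cite{Husmann,UchinoUeda} with a pair term added. The numerical work of Ref.~\cite{Tajima} used momentum-conserving amplitudes instead.

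The pair operator $\phi$ is defined in each reservoir by $\psi_\downarrow(\bm r)\psi_\uparrow(0)\to\phi/(4\pi r)$ for $r\to0$. Tan's contact density is $C=\langle\phi_{\rm L}^\dag\phi_{\rm L}\rangle$. We assume weak tunneling, $|t|\Lambda\ll1$ and $|w|\Lambda^2\ll1$.

We open the junction for a time $\tau$ and define $I=\langle N_{\rm R}\rangle/\tau$ and $S={\rm Var}(N_{\rm R})/\tau$. For $\tau\to\infty$ these are the steady current and the zero-frequency noise. We write
\begin{equation}
I=\Gamma_1+2\Gamma_2,\qquad S=\Gamma_1+4\Gamma_2,\qquad
F=\frac SI=1+\frac{X}{1+X},\qquad X\equiv\frac{2\Gamma_2}{\Gamma_1},
\label{F}
\end{equation}
and calculate each $\Gamma_j$ to leading order. Thus $\Gamma_1$ is the usual $t^2$ current, while $\Gamma_2$ has terms in $w^2$, $t^2w$, and $t^4$. Keeping only $w^2$ gives the approximation of Ref.~\cite{Tajima}, with $I_{\rm qp}=\Gamma_1$ and $I_{\rm pair}=2\Gamma_2$. The full $\Gamma_2$ also contains Pauli antibunching and can be negative.

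For any state and bias, $\Gamma_2$ depends on $w$ and $\Lambda$ only through the energy
\begin{equation}
\cE=2e^{1-\gE}\Lambda^2\exp\left(-4\pi^3w/t^2\right).
\label{scale}
\end{equation}
Equivalently, the pair coupling runs as $dw/d\ln\Lambda=t^2/(2\pi^3)$. The distinction between direct and repeated tunneling therefore depends on the scale at which it is made. A junction with $w=0$ has $\cE\simeq3.05\Lambda^2$, and its pair current involves no further parameter.

\section*{Fano factor throughout the BCS--BEC crossover}

Let $E_0=\max(E_{\rm F},T,a^{-2})$, and consider a bias in the range $E_0,\tau^{-1}\ll V\ll\Lambda^2$. Then $\Gamma_1=\gamma n$ with $\gamma=t^2\sqrt{2V}/\pi$, and
\begin{equation}
\boxed{\;X=\frac{\gamma\,C}{2\pi^3n}
\left\{\ln\frac{V}{E_*}+\frac2\pi\left[\ln^2\frac{\cE}{2V}-3\right]\right\}.\;}
\label{main}
\end{equation}
Up to logarithms, the relative corrections are of order $\sqrt{E_0/V}$ and $\sqrt V/\Lambda$. There are also switching corrections, which vanish for $V\tau\to\infty$.

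The first term in Eq.~\eqref{main} describes successive emissions from one short-distance pair. The second is caused by the interaction in ${\rm R}$ and includes direct pair tunneling. The scale $E_*$ is independent of the junction and of $V$. It is fixed by the coincidence function of the isolated gas,
\begin{equation}
\cG(u)=\sum_{\sigma\sigma'}\langle\psi_\sigma^\dag(0)\psi_{\sigma'}^\dag(u)\psi_{\sigma'}(u)\psi_\sigma(0)\rangle-n^2
\;\xrightarrow{\;\Lambda^{-2}\ll u\ll E_0^{-1}\;}\;\frac{C}{4\pi^3u},
\label{G}
\end{equation}
through the large-$V$ asymptotics
\begin{equation}
\int_{1/(c_0V)}^{\tau}du\left(1-\frac u\tau\right)\cG(u)\simeq\frac{C}{4\pi^3}\ln\frac{V}{E_*},
\qquad c_0=8e^{\gE+\pi/2-1}.
\label{Estar}
\end{equation}
Equation~\eqref{main} holds at fixed $\tau$ in either phase. Its zero-frequency limit additionally requires the long-time integrals to converge. We expect this in the normal phase, whereas a sharp superfluid gap edge can make them marginal.

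Three consequences require no knowledge of $\cG$ beyond Eq.~\eqref{G}. First, for a short gate, $\tau\ll1/E_0$, Eq.~\eqref{Estar} gives $E_*=e/(c_0\tau)$. The Fano factor is then an elementary function that depends on the gas only through $n$ and $C$.

Second, $X/\Gamma_1$ is a quadratic polynomial in $\ln V$ with a universal leading coefficient. When $\ln(\cE/2V)$ is of order one, so that the corrections to Eq.~\eqref{main} are small compared with each term,
\begin{equation}
\frac{d^2}{d(\ln V)^2}\,\frac{S-I}{(2I-S)^2}=\frac{2C}{\pi^4n^2}.
\label{curv}
\end{equation}
None of $t$, $w$, $\Lambda$, or $E_*$ appears. Current and noise measurements can therefore be compared directly with an independent measurement of the contact.

Third, the lowest-order theory of Ref.~\cite{Tajima} is the limit $t\to0$ at fixed $w/t$. In that limit Eq.~\eqref{main} becomes
\begin{equation}
F=1+\frac{bC}{n+bC},\qquad b=16\pi\sqrt{2V}\,\frac{w^2}{t^2}.
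\label{mono}
\end{equation}
The free-energy density is concave in $1/a$, and its derivative with respect to $1/a$ is $-C/4\pi$~\cite{Tan,WC12}. Hence $C$, and with it $F$, cannot decrease with $1/a$ at fixed $n$, $T$, and $b$. The ratio $C/n$ vanishes in the BCS limit and grows as $4\pi/a$ in the BEC limit. With the large-bias limit taken first at fixed $b$, $F$ thus rises monotonically from 1 to 2 at every temperature. By contrast, for $w=0$ the excess $F-1$ in Eq.~\eqref{main} is only of order $t^2$, apart from logarithms.

We next take $V=0$ and $\tau\to\infty$, for a spin-balanced gas of fugacity $z$. At unitarity, to leading order in $z$,
\begin{equation}
X=\frac{4t^2T}{\pi^4}\,z\left[\left(\ln\frac{\cE}{2T}+\gE-1\right)^2+c_1\right],
\qquad c_1=\frac{\pi^2}{6}-\frac54+4\mathcal S\simeq0.48,
\label{unitary}
\end{equation}
where $\mathcal S$ is the rapidly converging series in Eq.~\eqref{series}. This includes all $t^4$ processes, among them Pauli antibunching. Since $c_1>0$, the hot unitary gas is super-Poissonian for every real $w$. No choice of the pair coupling can cancel its excess noise.

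On the BEC side, let $E_{\rm b}=1/a^2\gg T$ and $z^2e^{E_{\rm b}/T}\ll1$. A molecule then crosses the junction with the amplitude
\begin{equation}
t_{\rm m}=-\frac{2t^2}{\pi^2a}\left[\ln\frac{\cE}{2E_{\rm b}}-2-\frac\pi2\right],
\qquad\text{and}\qquad
X=8\,\frac{t_{\rm m}^2}{t^2}\,z\,e^{E_{\rm b}/T}.
\label{mol}
\end{equation}
At fixed molecular density, $ze^{E_{\rm b}/T}$ grows as $e^{E_{\rm b}/2T}$, so $F$ approaches 2 even for $w=0$. Reference~\cite{Tajima} argued that a separate pair term is needed in this regime, because binding suppresses repeated one-body tunneling. For a point contact with $\Lambda a\gg1$, the induced amplitude instead grows with $1/a$. Equation~\eqref{mol} also predicts that the leading molecular amplitude vanishes at $E_{\rm b}=\frac12\cE e^{-2-\pi/2}$, where the two mechanisms interfere destructively.

\section*{Summary}

We obtained the Fano factor of a weak point contact with one- and two-body tunneling treated together. At large potential bias it is given by Eq.~\eqref{main} for any temperature and coupling. This formula implies the junction-independent relation~\eqref{curv} and the monotonic crossover~\eqref{mono}. At $V=0$ we determined the dilute unitary and molecular limits, including the constants that accompany the logarithms. The degenerate gas at $V=0$ remains unsolved beyond the renormalization~\eqref{scale}, and transparent junctions lie outside our expansion.

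\begin{thebibliography}{99}
\bibitem{Blanter} Ya. M. Blanter and M. B\"uttiker, Phys. Rep. \textbf{336}, 1 (2000).
\bibitem{Jehl} X. Jehl, M. Sanquer, R. Calemczuk, and D. Mailly, Nature \textbf{405}, 50 (2000).
\bibitem{Husmann} D. Husmann \textit{et al.}, Science \textbf{350}, 1498 (2015).
\bibitem{Krinner} S. Krinner \textit{et al.}, Proc. Natl. Acad. Sci. USA \textbf{113}, 8144 (2016).
\bibitem{Tajima} H. Tajima, D. Oue, M. Matsuo, and T. Kato, PNAS Nexus \textbf{2}, pgad045 (2023); arXiv:2202.03873.
\bibitem{TOM} H. Tajima, D. Oue, and M. Matsuo, Phys. Rev. A \textbf{106}, 033310 (2022).
\bibitem{UchinoUeda} S. Uchino and M. Ueda, Phys. Rev. Lett. \textbf{118}, 105303 (2017).
\bibitem{Furutani} K. Furutani and Y. Ohashi, J. Low Temp. Phys. \textbf{201}, 49 (2020).
\bibitem{UchinoNG} S. Uchino, Phys. Rev. Research \textbf{2}, 023340 (2020).
\bibitem{Emission} \textit{Theory of the two-particle emission from superfluid Fermi gases in the BCS--BEC crossover}, arXiv:1310.2327.
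\bibitem{Tan} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2952 (2008); \textbf{323}, 2971 (2008).
\bibitem{BP} E. Braaten and L. Platter, Phys. Rev. Lett. \textbf{100}, 205301 (2008).
\bibitem{BKP} E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. \textbf{104}, 223004 (2010).
\bibitem{NS} Y. Nishida and D. T. Son, Phys. Rev. D \textbf{76}, 086004 (2007).
\bibitem{WTC} F. Werner, L. Tarruell, and Y. Castin, Eur. Phys. J. B \textbf{68}, 401 (2009).
\bibitem{UUB} S. Uchino, M. Ueda, and J.-P. Brantut, Phys. Rev. A \textbf{98}, 063619 (2018).
\bibitem{Pierce} M. Pierce, X. Leyronas, and F. Chevy, Phys. Rev. Lett. \textbf{123}, 080403 (2019).
\bibitem{WC12} F. Werner and Y. Castin, Phys. Rev. A \textbf{86}, 013626 (2012).
\bibitem{WC06} F. Werner and Y. Castin, Phys. Rev. A \textbf{74}, 053604 (2006).
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Sec.~10.22.
\end{thebibliography}

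\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{Pair-tunneling coupling}

In the interaction picture, write the part of the evolution operator that moves an $\uparrow\downarrow$ pair to ${\rm R}$ as $-i\int ds\,M(s)$. Through orders $w$ and $t^2$, the Dyson series gives
\begin{equation}
M(0)=w\,\phi_{\rm R}^\dag\phi_{\rm L}
-it^2\int du\;
\mathsf T\!\left[d_\uparrow^\dag(-\tfrac u2)d_\downarrow^\dag(\tfrac u2)\right]
\mathsf T\!\left[\psi_\downarrow(\tfrac u2)\psi_\uparrow(-\tfrac u2)\right],
\label{M}
\end{equation}
where $\mathsf T$ denotes time ordering.

Removing one atom at the origin leaves its partner with the wave function $\phi/(4\pi r)$ at short distance, or $\phi/k^2$ at large momentum. The partner propagates freely until it is removed in turn. The leading term of the short-time OPE~\cite{BP,BKP} is therefore
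\begin{equation}
\mathsf T\,\psi_\downarrow(\tfrac u2)\psi_\uparrow(-\tfrac u2)\simeq c(u)\,\phi_{\rm L},\qquad
c(u)=\int\frac{d^3k}{(2\pi)^3}\frac{e^{-k^2(i|u|+\Lambda^{-2})/2}}{k^2}
=\frac{1}{\sqrt{8\pi^3(i|u|+\Lambda^{-2})}}.
\label{OPE}
\end{equation}
The next term is smaller by $\sqrt{|u|}/a$. Equal-spin products have no such singularity. Squaring Eq.~\eqref{OPE} for the two spin orders gives $\cG\simeq2C|c|^2$, which is Eq.~\eqref{G}.

By time reversal, the ${\rm R}$ factor in Eq.~\eqref{M} tends to $c(u)\phi_{\rm R}^\dag$ with the same function $c$. For $\Lambda^{-2}\ll U\ll\min(E_0^{-1},V^{-1})$, the direct term and the region $|u|<U$ together contribute
\begin{equation}
\left[w-\frac{t^2}{4\pi^3}\ln(iU\Lambda^2)\right]\phi_{\rm R}^\dag\phi_{\rm L}
=-\frac{t^2}{4\pi^3}\ln\frac{U}{u_*}\;\phi_{\rm R}^\dag\phi_{\rm L},
\qquad u_*=-\frac{2ie^{1-\gE}}{\cE}.
\label{ustar}
\end{equation}
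All other terms converge as $\Lambda\to\infty$. This establishes Eq.~\eqref{scale}. It also provides a rule that we use below. We may set $w=0$ and $\Lambda=\infty$, provided that each logarithmic integral $\int_0^Udu/u$ in the amplitude is read as $\ln(U/u_*)$.

\section*{Counting approach for current and noise}

Let $P_j$ be the leading-order probability that ${\rm R}$ contains $j$ atoms at time $\tau$, counting $w$ as order $t^2$. Since ${\rm R}$ starts empty, $\langle N_{\rm R}\rangle=P_1+O(t^4)$ and $\langle N_{\rm R}(N_{\rm R}-1)\rangle=2P_2+O(t^6)$. Equation~\eqref{F} then gives
\begin{equation}
\Gamma_1=\frac{P_1}{\tau},\qquad 2\Gamma_2=S-I=\frac{2P_2-P_1^2}{\tau}.
\label{count}
\end{equation}
The $w^2$ contribution to $I$ consists entirely of pairs, so it belongs to $2\Gamma_2$. These expressions therefore remain the leading ones when $|w|\gg t^2$.

Define the vacuum density of states $\rho(\varepsilon)=\theta(\varepsilon)\sqrt{2\varepsilon}/(2\pi^2)$. Define the occupied spectrum by $\sum_\sigma\langle\psi_\sigma^\dag(s)\psi_\sigma(0)\rangle=\int d\omega\,A(\omega)e^{i\omega s}$. The golden rule reads
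\begin{equation}
\Gamma_1=2\pi t^2\int d\omega\,\rho(V+\omega)A(\omega),\qquad\int d\omega\,A(\omega)=n.
\label{G1}
\end{equation}

We split $\Gamma_2=\Gamma_2^0+\delta\Gamma_2$, where $\Gamma_2^0$ is the value for $w=0$ and a noninteracting reservoir ${\rm R}$. Wick's theorem in ${\rm R}$ alone gives
\begin{align}
2\Gamma_2^0=\frac{t^4}{\tau}\sum_{\sigma\sigma'}\int d^4s\,D(s_1'-s_1)D(s_2'-s_2)
\Big\{&\big\langle\tilde{\mathsf T}[\psi_\sigma^\dag(s_1')\psi_{\sigma'}^\dag(s_2')]\,
\mathsf T[\psi_{\sigma'}(s_2)\psi_\sigma(s_1)]\big\rangle\nonumber\\
&-\langle\psi_\sigma^\dag(s_1')\psi_\sigma(s_1)\rangle
\langle\psi_{\sigma'}^\dag(s_2')\psi_{\sigma'}(s_2)\rangle\Big\}.
\label{G20}
\end{align}
Here $\tilde{\mathsf T}$ is anti-time ordering and $D(s)=\int d\varepsilon\,\rho(\varepsilon)e^{-i(\varepsilon-V)s}$. The remainder $\delta\Gamma_2$ involves only $\uparrow\downarrow$ states with a relative $s$ wave.

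\section*{Two-atom states in the dilute reservoir}

Consider a real $\uparrow\downarrow$ eigenfunction $\Psi(\bm r_1,\bm r_2)$ of energy $E$. Equation~\eqref{M} probes it through
\begin{equation}
f(u)=\langle0|\mathsf T\,d_\downarrow(\tfrac u2)d_\uparrow(-\tfrac u2)|\Psi\rangle
=e^{iEu/2}\int d^3r\,\frac{e^{ir^2/2u}}{(2\pi iu)^{3/2}}\,\Psi(0,\bm r)\qquad(u>0).
\label{f}
\end{equation}
The phase due to $V$ is accounted for separately, by energy conservation. The creation matrix element in Eq.~\eqref{M} is the same function $f$. Rotational invariance selects zero total angular momentum. A relative $s$ wave must therefore be combined with a center-of-mass $s$ wave, and its $f$ is even in $u$.

At unitarity these states separate in hyperspherical coordinates~\cite{WC06}. Put $Y=|\bm r_1+\bm r_2|=\varrho\sin\theta$, $r=|\bm r_1-\bm r_2|=\varrho\cos\theta$, and $\Psi\propto\chi/(Yr)$. Then
\begin{equation}
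-(\partial_Y^2+\partial_r^2)\chi=E\chi,\qquad\chi|_{Y=0}=0.
\end{equation}
At $r=0$, free atoms obey $\chi=0$ and unitary atoms obey $\partial_r\chi=0$. The volume element is $2\pi^2Y^2r^2\,dY\,dr$, so the complete set normalized to $\delta(E-E')$ is
\begin{equation}
\Psi_\alpha=\frac{J_{2\alpha}(\sqrt E\varrho)\sin2\alpha\theta}{\pi^{3/2}\,Yr}.
\end{equation}
The index $\alpha$ is a positive integer for free atoms. At unitarity it belongs to $\HH=\{\frac12,\frac32,\dots\}$.

In Eq.~\eqref{f} we have $\theta=\pi/4$ and $\varrho=\sqrt2r$. The integral~\cite{DLMF}
\begin{equation}
\int_0^\infty dr\,e^{-pr^2}J_{2\alpha}(qr)=\frac12\sqrt{\frac\pi p}\;e^{-q^2/8p}I_\alpha\!\left(\frac{q^2}{8p}\right),
\end{equation}
with $p=1/(2iu)$ and $q^2=2E$, gives
\begin{equation}
f_\alpha(u)=\pi^{-3/2}e^{i\pi(\alpha-1)/2}\sin\frac{\pi\alpha}{2}\;\frac{J_\alpha(E|u|/2)}{|u|}.
\label{falpha}
\end{equation}
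Only $\alpha=\frac12$ is singular at $u=0$, where $f_{1/2}\to2\sqrt{E/\pi}\,c(u)$. It is thus the only channel that couples to $w$.

The sum of $f(u)f^*(u')$ over all states at energy $E$ is $\Pi=\Pi_0+\delta\Pi$, where $\Pi_0$ is the free result. We obtain $\delta\Pi$ by adding the unitary $s$ waves and removing the free ones. With $\OO=\{1,3,5,\dots\}$,
\begin{equation}
\delta\Pi=\sum_\alpha\delta_\alpha\,\frac{J_\alpha(E|u|/2)J_\alpha(E|u'|/2)}{\pi^3|uu'|},
\qquad
\delta_\alpha=\begin{cases}1/2,&\alpha\in\HH,\\-1,&\alpha\in\OO.\end{cases}
\label{dPi}
\end{equation}
For the free part, let $x=Eu/2$. Gegenbauer's addition theorem gives
\begin{equation}
\Pi_0=\int d\Omega\,\rho(\tfrac E2+\Omega)\rho(\tfrac E2-\Omega)e^{i\Omega(u-u')}
=\frac{E^2}{8\pi^3}\frac{J_1(x-x')}{x-x'}
=\sum_{\alpha=1}^\infty\alpha^2\frac{J_\alpha(x)J_\alpha(x')}{\pi^3uu'}.
\label{Pi0}
\end{equation}
Its part that is even in $u$ comes from $\alpha\in\OO$.

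\section*{Large-bias limit}

The couplings are switched over a time that is long compared with $1/V$ and short compared with $\tau$. In Eq.~\eqref{G1} we may replace $\rho(V+\omega)$ by $\rho(V)$, which gives $\Gamma_1=\gamma n$. The tail $A(\omega)\propto C|\omega|^{-3/2}$ at negative $\omega$ produces a relative correction of order $\sqrt{E_0/V}$.

\textit{Free final states.} On functions that vary slowly compared with $1/V$, the kernel $t^2D(s)$ acts as $\gamma\delta(s)$. Equation~\eqref{G20} then becomes $2\gamma^2\int_0^\tau du\,(1-u/\tau)\cG(u)$, which diverges logarithmically at $u=0$. The replacement fails when the two emissions are within a time of order $1/V$. In that region Eq.~\eqref{OPE} applies, so the correction is $C$ times a coefficient that is independent of the state.

We can find this coefficient from any function with the same short-time behavior. Choose $c(u)e^{-\eta|u|}$, with $\Lambda=\infty$ and $\tau^{-1}\ll\eta\ll V$. Its Fourier transform obeys
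\begin{equation}
|\hat c(\Omega)|^2=\frac{\sqrt{\Omega^2+\eta^2}+\eta}{4\pi^2(\Omega^2+\eta^2)}.
\end{equation}
The two emitted atoms have energies $V\pm\Omega$. With the full kernel $D$, Eq.~\eqref{G20} gives
\begin{equation}
2\gamma^2C\int_{-V}^{V}\frac{d\Omega}{2\pi}\sqrt{1-\frac{\Omega^2}{V^2}}\;|\hat c(\Omega)|^2
\simeq\frac{\gamma^2C}{2\pi^3}\left[\ln\frac{4V}{\eta}-1+\frac\pi2\right].
\end{equation}
The $\delta$-function kernel, with the time integral cut off at $u_V$, gives
\begin{equation}
\frac{\gamma^2C}{2\pi^3}\int_{u_V}^\infty\frac{du}{u}\,e^{-2\eta u}
\simeq\frac{\gamma^2C}{2\pi^3}\left[-\gE-\ln(2\eta u_V)\right].
\end{equation}
The two agree, independently of $\eta$, for $u_V=1/(c_0V)$. For the actual gas, therefore,
\begin{equation}
2\Gamma_2^0=2\gamma^2\int_{1/(c_0V)}^\tau du\left(1-\frac u\tau\right)\cG(u)
=\frac{\gamma^2C}{2\pi^3}\ln\frac{V}{E_*}.
\label{free}
\end{equation}

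\textit{Interacting final states.} The pair enters ${\rm R}$ with energy $E=2V+O(E_0)$. Since $Va^2\gg1$, we may use the unitary channels~\eqref{dPi}. Their time scale is $1/V$, so we use Eq.~\eqref{OPE} in ${\rm L}$. Inserting Eq.~\eqref{falpha} into Eq.~\eqref{M} gives, up to a phase,
\begin{equation}
M_\alpha=\frac{t^2\sqrt V}{\sqrt2\,\pi^3}\sin\frac{\pi\alpha}{2}\;b_\alpha\,\phi_{\rm L},\qquad
b_\alpha=\int_0^\infty\frac{J_\alpha(x)}{x^{3/2}}\,dx
=\frac{\Gamma(\frac\alpha2-\frac14)}{2^{3/2}\,\Gamma(\frac\alpha2+\frac54)}\quad(\alpha>\tfrac12).
\end{equation}
Each channel has the rate $2\pi\langle M_\alpha^\dag M_\alpha\rangle$. Hence
\begin{equation}
\delta\Gamma_2=\frac{\gamma^2C}{2\pi^3}\sum_\alpha\delta_\alpha|b_\alpha|^2.
\label{dG}
\end{equation}
For $\alpha=\frac12$ we use the rule~\eqref{ustar} and $\int_\epsilon^\infty dx\,x^{-2}\sin x\simeq1-\gE-\ln\epsilon$, with $\epsilon=Vu_*$. This gives
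\begin{equation}
b_{1/2}=\sqrt{\frac2\pi}\left[\ln\frac{\cE}{2V}+\frac{i\pi}{2}\right].
\end{equation}

The remaining terms telescope. Define $h_\alpha=2(\alpha-1)(\alpha+\frac12)^2b_\alpha^2$. The recurrence $b_{\alpha+2}=b_\alpha(2\alpha-1)/(2\alpha+5)$ implies $h_{\alpha+2}-h_\alpha=b_\alpha^2$, and Stirling's formula gives $h_\infty=2$. Thus $\sum_{j\ge0}b_{\alpha+2j}^2=2-h_\alpha$. The starting values are $h_1=0$, $h_{3/2}=\pi/2$, and $h_{5/2}=6/\pi$, so
\begin{equation}
\sum_\alpha\delta_\alpha|b_\alpha|^2
=\frac12\left[\frac2\pi\ln^2\frac{\cE}{2V}+\frac\pi2+\left(2-\frac\pi2\right)+\left(2-\frac6\pi\right)\right]-2
=\frac1\pi\left[\ln^2\frac{\cE}{2V}-3\right].
\label{sum}
\end{equation}
Equations~\eqref{free}, \eqref{dG}, and \eqref{sum} give Eq.~\eqref{main}.

\textit{Size of the omitted terms.} When both emissions occur within a time $1/V$, an operator $O$ of scaling dimension $\Delta$ contributes $t^4V^{3-\Delta/2}\langle O\rangle$, up to logarithms. It must annihilate at least two atoms. The lowest such operator is $\phi^\dag\phi$, with $\Delta=4$. Further two-body operators have $\Delta\ge5$, and three-body operators have $\Delta>8$~\cite{NS}. Corrections to the coefficients come in powers of $1/(a\sqrt V)$ and $\sqrt V/\Lambda$. When the emissions are well separated, each has the same relative correction as $\Gamma_1$.

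Finally, slow components of the ${\rm L}$ operator do not spoil the channel sum~\eqref{dG}. For $|\Omega|<V$, the Fourier transform of $J_\alpha(V|u|)/|u|$ is $(2/\alpha)\cos[\alpha\arcsin(\Omega/V)]$. Frequencies $|\Omega|\lesssim E_0$ therefore contribute a rate of order $t^4E_0^3\sum_\alpha\alpha^{-2}$, compared with the retained scale $t^4E_0^2V$. Their interference with the retained amplitude is of relative order $\sqrt{E_0/V}$. These estimates give the error stated below Eq.~\eqref{main}.

\section*{Unitary gas without a potential bias}

For $V=0$ and small $z$, a single atom has the transmission probability $\mathcal T(\varepsilon)=4\pi^2t^2\rho^2=2t^2\varepsilon/\pi^2$. Equal-spin atoms do not interact, so their statistics at this order are those of free fermions~\cite{Blanter}. Summing over both spins,
\begin{equation}
\Gamma_1=2\int\frac{d\varepsilon}{2\pi}\,\mathcal T\,ze^{-\varepsilon/T}=\frac{2t^2T^2z}{\pi^3},\qquad
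2\Gamma_2^{\rm same}=-2\int\frac{d\varepsilon}{2\pi}\,\mathcal T^2z^2e^{-2\varepsilon/T}=-\frac{t^4T^3z^2}{\pi^5}.
\label{same}
\end{equation}

At order $z^2$, the $\uparrow\downarrow$ correlator in ${\rm L}$ is a sum over two-atom states with weight $z^2e^{-E/T}$. Both reservoirs are then described by $\Pi_0+\delta\Pi$ at the same energy. The product $\Pi_0\Pi_0$ represents independent transfers and cancels against $P_1^2$ in Eq.~\eqref{count}. Equations~\eqref{M}, \eqref{dPi}, and \eqref{Pi0} leave
\begin{equation}
2\Gamma_2^{\uparrow\downarrow}=\frac{4t^4z^2}{\pi^5}\int_0^\infty dE\,E^2e^{-E/T}\,\Sigma,\qquad
\Sigma=2\sum_{\alpha\in\OO}\sum_\beta\alpha^2\delta_\beta W_{\alpha\beta}^2
+\sum_{\alpha,\beta}\delta_\alpha\delta_\beta|W_{\alpha\beta}|^2.
\label{Sigma}
\end{equation}
Here $W$ is the Weber--Schafheitlin integral~\cite{DLMF},
\begin{equation}
W_{\alpha\beta}=\int_0^\infty\frac{J_\alpha J_\beta}{x^2}\,dx
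=\frac4\pi\,\frac{\cos[\pi(\alpha-\beta)/2]}{[(\alpha+\beta)^2-1][1-(\alpha-\beta)^2]}\qquad(\alpha+\beta>1).
\end{equation}
For $\alpha=\beta=\frac12$ we use Eq.~\eqref{ustar} and $\int_\epsilon^\infty dx\,x^{-3}\sin^2x\simeq\frac32-\gE-\ln2\epsilon$, with $\epsilon=Eu_*/2$. This gives
\begin{equation}
W_{\frac12\frac12}=\frac2\pi\left[\ln\frac{\cE}{2E}+\frac12+\frac{i\pi}{2}\right].
\end{equation}

For $\alpha\in\OO$,
\begin{equation}
W_{\alpha\beta}^2=\frac{16\sin^2(\pi\beta/2)}{\pi^2[\alpha^2-(\beta+1)^2]^2[\alpha^2-(\beta-1)^2]^2}.
\end{equation}
We expand in partial fractions and use $\sum_{\alpha\in\OO}(\alpha^2-y^2)^{-1}=\pi\tan(\pi y/2)/(4y)$ and its derivative. The result is
\begin{align}
\sum_{\alpha\in\OO}\alpha^2W_{\alpha\beta}^2&=\frac{1}{8\beta^2}-\frac{\sin\pi\beta}{8\pi\beta^3(\beta^2-1)},\\
\sum_{\alpha\in\OO}W_{\alpha\beta}^2&=\frac{1}{16\beta^2}\sum_\pm\left\{\frac{1}{(\beta\pm1)^2}
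+\frac{\sin\pi\beta}{\pi}\left[\frac{1}{(\beta\pm1)^3}\pm\frac{1}{\beta(\beta\pm1)}\right]\right\}.
\end{align}
At $\beta=1$ these have the limits $3/16$ and $5/64+\pi^2/96$.

The sums over $\beta$ follow from partial fractions and the standard series
\begin{equation}
\sum_{\HH}\frac1{\beta^2}=\frac{\pi^2}{2},\quad
\sum_{\HH}\frac{\sin\pi\beta}{\beta}=\frac\pi2,\quad
\sum_{\HH}\frac{\sin\pi\beta}{\beta^3}=\frac{\pi^3}{4},\quad
\sum_{\OO}\frac1{\beta^2}=\frac{\pi^2}{8},\quad
\sum_{k\ge1}\frac{1}{k^2(k+1)^2}=\frac{\pi^2}{3}-3.
\end{equation}
They are
\begin{align}
\sum_{\OO\times\HH}\alpha^2W^2&=\frac{3\pi^2}{32}+\frac18,&
\sum_{\OO\times\OO}\alpha^2W^2&=\frac{\pi^2}{64}+\frac1{16},\nonumber\\
\sum_{\OO\times\HH}W^2&=\frac{\pi^2}{8}-\frac14,&
\sum_{\OO\times\OO}W^2&=\frac{\pi^2}{32}-\frac18.
\end{align}

On $\HH\times\HH$, put $p=\alpha+\beta$ and $q=\alpha-\beta$. Among odd $q$, only $q=\pm1$ contributes, with $W=1/(p^2-1)$ and even $p\ge2$. These terms sum to $\pi^2/8-1$. The terms with even $q$, other than $\alpha=\beta=\frac12$, sum to $16\mathcal S/\pi^2$, where
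\begin{equation}
\mathcal S=\sum_{p=3,5,\dots}\frac{1}{(p^2-1)^2}\sum_{q\ {\rm even},\,|q|<p}\frac{1}{(q^2-1)^2}.
\label{series}
\end{equation}
The inner sum lies between $11/9$ and $\pi^2/8$, and the outer weights sum to $(\pi^2-9)/48$. Hence $0.0221<\mathcal S<0.0224$.

Collecting all terms in Eq.~\eqref{Sigma},
\begin{equation}
\Sigma=\frac14\left|W_{\frac12\frac12}\right|^2-\frac18+\frac{4\mathcal S}{\pi^2}
=\frac18+\frac1{\pi^2}\left[\left(\ln\frac{\cE}{2E}+\frac12\right)^2+4\mathcal S\right].
\end{equation}
The term $1/8$ contributes $t^4T^3z^2/\pi^5$ to $2\Gamma_2$ and exactly cancels the Pauli term in Eq.~\eqref{same}. Under the weight $E^2e^{-E/T}$, the variable $\ln(E/T)$ has mean $\frac32-\gE$ and variance $\pi^2/6-5/4$. Integrating over $E$ and dividing by $\Gamma_1$ gives Eq.~\eqref{unitary}.

\section*{Molecular regime}

For $E_{\rm b}\gg T$, bound states dominate the order-$z^2$ rate by the factor $e^{E_{\rm b}/T}$. Their thermal center-of-mass momentum is much smaller than $\kappa=1/a$, so we neglect it in the amplitude. The molecular wave function is $\sqrt{8\pi\kappa}/(k^2+\kappa^2)$, and Eq.~\eqref{f} becomes
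\begin{equation}
f(u)=\sqrt{8\pi\kappa}\int\frac{d^3k}{(2\pi)^3}\,
\frac{e^{-k^2/2\Lambda^2}\,e^{-i(k^2+\kappa^2)|u|/2}}{k^2+\kappa^2}.
\end{equation}
Using this in both reservoirs in Eq.~\eqref{M} gives $t_{\rm m}=8\pi\kappa\,(w-t^2\mathcal J/\pi^4)$. Measuring momenta in units of $\kappa$, and writing $A=k^2+1$ and $B=p^2+1$, we have
\begin{equation}
\mathcal J=\int_0^\infty\!dk\int_0^\infty\!dp\;e^{-\kappa^2(k^2+p^2)/2\Lambda^2}\,\frac{k^2p^2}{AB(A+B)},\qquad
\frac{k^2p^2}{AB(A+B)}=\frac{1}{A+B}-\frac{1}{AB}+\frac{1}{AB(A+B)}.
\end{equation}
For $\Lambda\gg\kappa$, the first term integrates to $\frac\pi4[\ln(\Lambda^2/\kappa^2)-\gE]$ and the second to $-\pi^2/4$. The third gives
\begin{equation}
\frac\pi2\int_0^\infty\frac{dk}{(k^2+1)^2}\left[1-\frac{1}{\sqrt{k^2+2}}\right]=\frac{\pi^2}{8}-\frac\pi4.
\end{equation}
Thus $\mathcal J=\frac\pi4[\ln(\Lambda^2/\kappa^2)-\gE-1-\pi/2]$. Together with Eq.~\eqref{scale}, this is the amplitude in Eq.~\eqref{mol}.

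Molecules have the density of states $2\sqrt E/\pi^2$ and the fugacity $z_{\rm m}=z^2e^{E_{\rm b}/T}$. Their transfer rate is
\begin{equation}
\Gamma_2=2\pi t_{\rm m}^2\int_0^\infty dE\,\frac{4E}{\pi^4}\,z_{\rm m}e^{-E/T}
=\frac{8t_{\rm m}^2T^2z_{\rm m}}{\pi^3}.
\end{equation}
Single-atom emission by molecular breakup is of order $z_{\rm m}e^{-E_{\rm b}/T}=z^2$. The leading $\Gamma_1$ is therefore still given by Eq.~\eqref{same}, and the ratio $2\Gamma_2/\Gamma_1$ is the value of $X$ in Eq.~\eqref{mol}.

\end{document}
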